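\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lsp}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Gauge actions of local homeomorphisms]{KMS states and the range of equivariant $K$-theory for local homeomorphisms}
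\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surjective local homeomorphism of the Cantor set determines a Cuntz-Pimsner algebra with a gauge action. The equivariant $K$-theory of this action is a dimension group with an order unit and an automorphism, and the KMS states correspond to the states which the automorphism rescales. We determine the range of this invariant for exact local homeomorphisms. For a simple dimension group whose automorphism increases the unit, there are just three requirements: the inverse temperatures must fill an interval, and a Perron condition and an integrality condition must hold. This is an analogue for irreversible systems of the realisation theorem of Herman, Putnam and Skau. Among circle actions with simple AF crossed product and Rohlin dual, it identifies up to conjugacy those which come from such maps. It also shows that every integer matrix with a Perron eigenvalue greater than one is realised, with no condition on traces.
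\end{abstract}

\maketitle

\section{Introduction}

An action of the circle on a unital $C^*$-algebra $A$ can be viewed as a periodic dynamics. When $A\rtimes\T$ is AF, the KMS states of this dynamics can be read from the dimension group $K_0(A\rtimes\T)$ and the automorphism induced by the dual action. Bratteli, Elliott and Herman \cite{BEH} reversed this procedure, and built systems with prescribed inverse temperatures out of dimension groups. Their method has since produced every conceivable phase diagram on a large class of Kirchberg algebras \cite{EST}. The actions obtained in this way are abstract, and one would like to know which of them come from topological dynamics.

The basic dynamical examples are the gauge actions on the algebras $\OO_h$ of surjective local homeomorphisms $h$ of compact spaces \cite{Re}. Thomsen \cite{Th} confined their inverse temperatures to an interval $[\beta_l,\beta_c]$, whose end-points are the extreme growth rates of the sets $h^{-n}(z)$. Afsar, an Huef and Raeburn \cite{AaHR} found all the KMS states of the Toeplitz extension above $\beta_c$, and obtained a KMS$_{\beta_c}$ state of $\OO_h$ as a limit. Below $\beta_c$ they turned to shifts on finite graphs. There they saw gaps in Thomsen's interval, and noted that the possible temperatures are subject to arithmetic restrictions. This raises the question of what restrictions a local homeomorphism imposes on its gauge action in general.

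Here we answer this question for exact local homeomorphisms of the Cantor set, which are those for which the core of $\OO_h$ is simple. We work with the whole equivariant $K$-theory, which determines the KMS states, the traces on the core and the $K$-theory of $\OO_h$. It is the direct limit $G_h$ of the transfer operator acting on integer-valued functions, and was introduced by Boyle, Fiebig and Fiebig as the images group \cite{BFF}. Shultz computed it for maps derived from interval maps \cite{Sh}. For shifts of finite type it is Krieger's dimension group, and the realisation problem for these is the subject of work of Lind \cite{Li}, Boyle and Handelman \cite{BH}, and Kim, Ormes and Roush \cite{KOR}. For minimal homeomorphisms, the corresponding problem about coinvariants was solved by Herman, Putnam and Skau \cite{HPS}. We know of no earlier description of the range for exact local homeomorphisms.

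Our main result is Theorem~\ref{main}. Suppose that $G$ is a simple dimension group with order unit $u$, and $t$ is an order automorphism with $tu>u$. Then $(G,u,t)$ comes from an exact local homeomorphism of the Cantor set if and only if three conditions hold. First, the inverse temperatures form an interval. Second, on the kernel of a KMS$_\beta$ state all eigenvalues of $t$ have modulus less than $e^\beta$. Third, every invariant subgroup of finite rank is the direct limit of an integer matrix. There is no assumption on the rank of $G$, on its infinitesimals, or on its state space.

The maps we construct have Rohlin towers, so the classification theorem of Evans and Kishimoto \cite{EK,BK} applies to them. We thus obtain a characterisation of the gauge actions themselves (Theorem~\ref{actions}). When the core has infinitely many extreme traces, that result assumes that the dual of the given action has the Rohlin property. There are by now many groupoid models for Kirchberg algebras (for example, \cite{Ka,DPS,ES}), but their aim is to realise a given algebra, and not a given action on it.

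Theorem~\ref{main} shows that the gaps found in \cite{AaHR} cannot occur for exact maps, and it says which of the arithmetic restrictions for graphs persist. The conditions on traces of powers disappear (Corollary~\ref{matrices}), but Perron numbers do not: the group $\Z[\lambda,\lambda^{-1}]\subset\R$ is realised precisely when $\lambda$ is transcendental or a Perron number (Example~\ref{numbers}).

We build $h$ from finite approximations to its trees of preimages. These approximations are close relatives of the separated graphs in \cite{AC}. The use of lattice points near the positive cone goes back to Lind \cite{Li}, and nested towers are the basic tool of \cite{HPS}. The main new difficulty is that each relation in $G$ has to hold exactly in the tree of every single point.

After fixing notation, we state the main theorem in \S\ref{sec:main} and prove that its conditions are necessary. In \S\ref{sec:conseq} we extract one lemma from each condition. The construction occupies \S\ref{sec:moves} and \S\ref{sec:branch}. We deal with circle actions in \S\ref{sec:actions}, and finish with examples.

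\section{Notation and conventions}

\subsection{Dimension groups}
Our dimension groups are countable, and our references for them are \cite{EHS,G}. We write $g>0$ for $g\in G^+\setminus\{0\}$, and $\N$ contains $0$. A \emph{dimension triple} $(G,u,t)$ consists of a simple dimension group, an order unit, and an order automorphism such that $tu>u$. Let $C$ be the set of nonzero positive homomorphisms $G\to\R$, and $S=\{\tau\in C:\tau(u)=1\}$. Since $G$ is simple and not cyclic, we have $g>0$ if and only if $\tau(g)>0$ for all $\tau\in S$, and $G$ has dense image in $\Aff S$. In particular there are arbitrarily small $g>0$. If $\sum_i g_i=\sum_jg_j'$ and all terms are $>0$, then there are $g_{ij}>0$ with these row and column sums: subtract suitable multiples of a small positive element and use the Riesz property. We call this \emph{refinement}.

We put $\|g\|=\max_{\tau\in S}|\tau(g)|$, use the dual norm for functionals, and write $\sigma t$ for $\sigma\circ t$. For $\sigma\in C$ we have $\|\sigma\|=\sigma(u)\le\|\sigma t\|$. An \emph{eigenstate} is a $\tau\in S$ with $\tau t=\lambda\tau$, and $\Lambda\subset(1,\infty)$ is the set of the eigenvalues $\lambda$. By Krein's theorem, the spectral radius of a positive operator on an order unit space is the eigenvalue of a positive functional \cite[Appendix]{Sc}. Applying this to $t$ and $t^{-1}$ shows that $\Lambda$ has a least element $\lambda_-$ and a greatest element $\lambda_+$, and that
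\begin{equation}\label{growth}
\|t^j\|^{1/j}\to\lambda_+,\qquad \|t^{-j}\|^{1/j}\to\lambda_-^{-1}.
\end{equation}

\begin{lemma}\label{coords}
Suppose that $H\subset G$ is a finitely generated subgroup containing $u$, that $X\subset H$ is finite, and that $\epsilon>0$. Then there are finitely many $g_k>0$, $\psi_k\in\Hom(H,\Z)$ and $\sigma_k\in C$ such that $g=\sum_k\psi_k(g)g_k$ for $g\in H$, and
\[
\psi_k(u)=\|\sigma_k\|\ge\epsilon^{-1},\qquad |\psi_k(g)-\sigma_k(g)|\le\epsilon\|\sigma_k\|\quad\text{for }g\in X.
\]
\end{lemma}

\begin{proof}
We may assume that $X$ generates $H$ and contains some $g_*>0$ with $\|g_*\|<\epsilon/2$. Take $0<\epsilon'<\min_S\tau(g_*)$, and an integer $c\geq1$ with $cu\pm g\ge0$ for $g\in X$. Every state of $H$ extends to $G$. So by compactness there is a finite set $X^+\subset H\cap G^+$, containing the $cu\pm g$, such that each $\psi:H\to\R$ with $\psi(u)=1$ and $\psi(X^+)\subset[0,\infty)$ is within $\epsilon'$ of a state on $X$. By the Effros-Handelman-Shen theorem, the inclusion of $H$ factors through a positive map $\Z^n\to G$ in such a way that $X^+$ goes into $\N^n$. Let $\psi_k$ be the coordinates and $g_k$ the images of the basis vectors. Discard the $k$ with $g_k=0$ or $\psi_k(u)=0$; in the second case $\psi_k=0$. This gives the $\sigma_k$. Finally, the integer $\psi_k(g_*)$ lies in $(0,\epsilon\|\sigma_k\|]$.
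\end{proof}

\subsection{Local homeomorphisms}
Let $h$ be a surjective local homeomorphism of a totally disconnected compact metric space $Z$, and put $Lf(z)=\sum_{h(w)=z}f(w)$. Then $G_h:=\varinjlim(C(Z,\Z),L)$ is a dimension group. We write $[f]$ for the class of $f$ in the first term, $u=[1]$, and $t$ for the automorphism induced by $L$. The map $h$ is \emph{exact} if every nonempty open set $U$ has $h^n(U)=Z$ for some $n$. For clopen $U$ this says that $[1_U]$ is an order unit, so $h$ is exact if and only if $G_h$ is simple. An exact map of the Cantor set is not injective, and so gives a dimension triple $(G_h,u,t)$.

The eigenstates of $G_h$ with eigenvalue $e^\beta$ are the probability measures $\mu$ such that $\int Lf\,d\mu=e^\beta\int f\,d\mu$ for all $f$. These parametrise the KMS$_\beta$ states for the gauge action on the Cuntz-Pimsner algebra $\OO_h$ \cite[\S6]{Th}. If $h$ is exact they have full support, because $L^n1_U\ge1$ for large $n$.

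\subsection{Rounding}\label{rounding}
Suppose that $\LL$ is a finitely generated free abelian group, and $\mathsf B$ is a symmetric convex neighbourhood of $0$ such that $\LL\otimes\R=\LL+\mathsf B$. If $v_1+\dots+v_k\in\LL$, then rounding the partial sums gives elements of $\LL\cap(v_i+2\mathsf B)$ with the same sum. Taking $v_i=v/k$ shows that $\LL\cap3\mathsf B$ generates $\LL$. We also use the following standard consequence of the integrality of network flows: if a real matrix has integer row and column sums, then each entry can be replaced by its floor or ceiling without changing these sums.

\section{A characterisation of the dimension triples}\label{sec:main}

\begin{thm}\label{main}
Suppose that $(G,u,t)$ is a dimension triple. It is isomorphic to the triple of an exact local homeomorphism $h$ of the Cantor set if and only if the following conditions hold.
\begin{enumerate}
\item[(C1)] The set $\Lambda$ is an interval, possibly a single point.
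\item[(C2)] If $\tau$ is an eigenstate with eigenvalue $\lambda$, then every eigenvalue of $t$ on the kernel of $\tau:G\otimes\C\to\C$ has modulus less than $\lambda$.
\item[(C3)] Every subgroup $H$ of finite rank with $tH=H$ has a finitely generated subgroup $H_0$ such that $tH_0\subset H_0$ and $H=\bigcup_nt^{-n}H_0$.
\end{enumerate}
If they hold, then $h$ can be chosen to have no periodic points.
\end{thm}

\begin{proof}[Proof of necessity]
Suppose that $\lambda_1<\lambda<\lambda_2$, that $\mu_1,\mu_2$ are eigenstates for $\lambda_1,\lambda_2$, and that $\lambda\notin\Lambda$. As $\mu$ runs through the probability measures, the functionals $f\mapsto\int(Lf-\lambda f)\,d\mu$ form a weak* compact convex set which misses $0$. So there is $f\in C(Z,\R)$ with $Lf>\lambda f$ everywhere. Integrating gives $\int f\,d\mu_2>0$, so $f^+=\max(f,0)$ is not zero. Now $Lf^+\ge\max(Lf,0)\ge\lambda f^+$, and hence $\lambda_1\int f^+d\mu_1\ge\lambda\int f^+d\mu_1$. This is impossible because $\mu_1$ has full support. Thus (C1) holds.

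Next let $\mu$ be an eigenstate for $\lambda$, and consider an eigenvector of $t$ with eigenvalue $\zeta$, where $|\zeta|\ge\lambda$. Applying a power of $t$, we may assume that it is $[f]$ with $f$ locally constant and $Lf=\zeta f$. Integrating $|\zeta|^n|f|\le L^n|f|$ against $\mu$ shows that $|L^nf|=L^n|f|$ everywhere. For large $n$, exactness implies that $f$ takes all its values on each $h^{-n}(z)$. So its nonzero values have the same argument, and $\int f\,d\mu\ne0$. This is (C2).

For $H$ as in (C3), choose $p\in\Z[x]$ with $p(t)H=0$ and $p(0)\ne0$, and put $H_0=\{[f]:p(L)f=0,\ [f]\in H\}$. Then $tH_0\subset H_0$ and $H=\bigcup_nt^{-n}H_0$. Since $L$ is injective on $\ker p(L)$, the group $H_0$ is isomorphic to a subgroup of $C(Z,\Z)$ of finite rank. Such a subgroup consists of functions which are constant on the sets of one finite partition, so it is finitely generated.
\end{proof}

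Until the end of \S\ref{sec:branch}, we fix a dimension triple which satisfies (C1)--(C3). The plan is as follows. The number $L^nf(z)$ is a sum over one level of the tree of preimages of $z$, and we need these sums to obey the relations of $G$ for large $n$. In \S\ref{sec:moves} we find the numerical data for finitely many forests which obey a given set of relations, and which can be stacked indefinitely. In \S\ref{sec:branch} we arrange that each individual tree in such a forest ends in complete sets of roots of further forests. Then the descendants of every vertex eventually obey the relations.

\section{Consequences of the three conditions}\label{sec:conseq}

\begin{lemma}\label{lattice}
There is a subgroup $F\subset G$ such that $tF\subset F$, $G=\bigcup_nt^{-n}F$, and $F\cap W$ is finitely generated for every finite-dimensional subspace $W$ of $G\otimes\Q$. Every homomorphism $F\cap W\to\Z$ extends to $F$.
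\end{lemma}

\begin{proof}
Let $T$ be the torsion submodule of the $\Q[t]$-module $G\otimes\Q$. Embed the quotient by $T$ in a $\Q(t)$-vector space, choose a basis, and let $o(g)\in\Z\cup\{\infty\}$ be the least order of vanishing at $t=0$ of a coordinate of $g$. List $G$ as $g_1,g_2,\dots$. We put $F_0=0$ and $F_n=F_{n-1}+\Z[t]t^{j}g_n$, where $j=j_n$ is so large that $o(t^jg_n)\ge n$ and
\begin{equation}\label{sat}
F_n\cap\textstyle\bigcup_kt^{-k}F_{n-1}=F_{n-1}.
\end{equation}
To see that \eqref{sat} holds for large $j$, consider the Noetherian module $Q=(F_{n-1}+\Z[t]g_n)/F_{n-1}$. Its elements which are killed by a power of $t$ are all killed by one $t^j$, and then no nonzero one lies in $t^jQ$. Put $F=\bigcup_nF_n$.

The space $W\cap T$ lies in a finite-dimensional $t$-invariant space $W'$. Apply (C3) to $H=G\cap W'$. Then $H\subset\bigcup_kt^{-k}F_n$ for some $n$, and \eqref{sat} gives $F\cap H=F_n\cap H$. This is a finitely generated $\Z[t]$-module, so it lies in some $t^{-k}H_0$. Thus $F\cap W\cap T$ is a finitely generated group. Since $W$ is finite-dimensional, $o$ is bounded on $W\setminus T$, say by $k$. So $(F\cap W)/(F\cap W\cap T)$ embeds in $F/\{g\in F:o(g)>k\}$, which is generated by finitely many of the $t^{i+j_n}g_n$. Hence $F\cap W$ is finitely generated. For the last statement, exhaust $G\otimes\Q$ by finite-dimensional spaces $W=W_0\subset W_1\subset\cdots$, and note that $F\cap W_n$ is a direct summand of $F\cap W_{n+1}$.
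\end{proof}

We fix such an $F$. Each $t^{-a}F$ has the same properties.

\begin{lemma}\label{perron}
Suppose that $V\subset G\otimes\Q$ is finite-dimensional and $tV=V$. Then $V\otimes\R=V'+\R e$, where $V'$ is invariant, $t|_{V'}$ has spectral radius less than $\lambda_-$, and all states vanish on $V'$. Either $e=0$, or $te=\lambda_-e$ and $\tau(e)>0$ for all $\tau\in S$.
\end{lemma}

\begin{proof}
Let $\tau_-$ be an eigenstate for $\lambda_-$, and $V'$ its kernel in $V\otimes\R$. Then (C2) gives the bound on the spectral radius, and for $f\in V'$ we have $\|f\|\le\|t^{-j}\|\,\|t^jf\|\to0$ by \eqref{growth}. If $V'\ne V\otimes\R$, then $t$ acts on the quotient by $\lambda_-$, so there is $e$ with $te=\lambda_-e$ and $\tau_-(e)=1$.

Since $S$ is connected, it remains to show that no state vanishes on $e$. The states which do so form a compact convex set invariant under $\tau\mapsto\tau t/\|\tau t\|$. If it is nonempty, it contains an eigenstate by Schauder's theorem, and by (C2) its eigenvalue exceeds $\lambda_-$. By (C1) there are then eigenstates whose eigenvalues decrease strictly to $\lambda_-$. They all vanish on $e$. A limit point is an eigenstate for $\lambda_-$ which vanishes on $e$, contrary to (C2).
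\end{proof}

Given $e$ as in Lemma~\ref{perron} and $\eta>0$, we call a sequence $(\sigma_j)_{j\ge0}$ in $C$ an \emph{$\eta$-chain} if
\[
\|\sigma_{j+1}-\sigma_jt\|\le\eta\|\sigma_j\|\quad\text{and}\quad\sigma_{j+1}(e)=\sigma_j(te)\quad\text{for all }j.
\]
The norm is additive on $C$, so positive linear combinations of $\eta$-chains are $\eta$-chains.

\begin{lemma}\label{chains}
For each $\eta>0$ there is $\ell_0$ with the following property. For all $\sigma,\tau\in C$ there are $\kappa>0$ and an $\eta$-chain such that $\sigma_0=\sigma$ and $\sigma_j=\kappa\tau t^j$ for $j\ge\ell_0$.
\end{lemma}

\begin{proof}
If $e\ne0$, take $\kappa=\sigma(e)/\tau(e)$ and $\sigma_j=(1-j/\ell_0)\sigma t^j+(j/\ell_0)\kappa\tau t^j$ for $j\le\ell_0$. Evaluation at $e$ is comparable to the norm on $C$, so this works for large $\ell_0$.

Suppose that $e=0$, and take $0<\epsilon<1/4$ with $3\epsilon\|t\|\le\eta$. By (C1) there are eigenstates $\tau_1,\dots,\tau_k$ whose eigenvalues descend from $\lambda_+$ to $\lambda_-$ with successive ratios at least $1-\epsilon$. Put $\tau_0=\sigma$ and $\tau_{k+1}=\tau$. Suppose that at time $n$ we have reached a multiple $\sigma'$ of $\tau_it^n$, and let $\sigma''$ be the positive multiple of $\tau_{i+1}t^n$ of norm $\epsilon\|\sigma'\|$. By \eqref{growth}, we have $\|\sigma't^j\|\le c(1-\epsilon)^{-j}\|\sigma''t^j\|$ for all $j$, where $c$ depends only on $\epsilon$. So there is $J\ge2$, depending only on $\epsilon$, with $(1-2\epsilon)^J\|\sigma't^J\|\le\epsilon\|\sigma''t^J\|$. We continue the chain with
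\[
(1-2\epsilon)^j\sigma't^j+\sigma''t^j\quad\text{for }0<j<J,\qquad\text{and then }\sigma''t^J.
\]
The relative error in each step is at most $3\epsilon\|t\|$. So $\ell_0=(k+1)J$ will do.
\end{proof}

\section{Integer functionals near the states}\label{sec:moves}

In this section $M$ is a finite set of elements $g>0$ of $F$, with $u\in M$. The $\Q[t]$-submodule of $G\otimes\Q$ generated by $M$ has the form $E=V\oplus\bigoplus_l\Q[t]b_l$, where $V$ is finite-dimensional, $tV=V$, and the finitely many free generators $b_l$ (possibly none) lie in $F$. Take $V'$ and $e$ from Lemma~\ref{perron}. Put $E_k=V+\lsp\{t^jb_l:0\le j<k\}$, fix $d\ge1$ with $M\subset E_d$, and put
\[
D=F\cap E_d,\qquad D_n=D+tD+\dots+t^nD,\qquad D^*=\Hom(D,\Z).
\]
The group $D_n$ is finitely generated and spans $E_{d+n}$, and we identify functionals on the two. For such a functional $\chi$ and $0\le j\le n$, we write $\chi_j=\chi t^j|_D$. Since $D_{n+1}\cap E_{d+n}=D_n+t^{n+1}(D\cap E_{d-1})=D_n$, every homomorphism $D_n\to\Z$ extends to $D_{n+1}$. Fix an integer $q\ge1$ such that
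\begin{equation}\label{q}
qD\subset(G\cap V)+\textstyle\sum_l\Z[t]b_l.
\end{equation}

Fix a norm $|\cdot|$ on $\Hom(D,\R)$ with $|\phi(u)|\le|\phi|$; we apply it to functionals on $G$ by restriction. Choose $\delta>0$ with $\tau(g)\ge2\delta$ for $\tau\in S$ and $g\in M$. We say that $\phi:D\to\R$ is \emph{regular} if $\phi(g)\ge\delta\phi(u)>0$ for all $g\in M$. This holds whenever $|\phi-\sigma|/\|\sigma\|$ is small enough for some $\sigma\in C$.

Suppose that $(\phi_i)_{i\in I}$ is a finite family which generates $D^*$, and that $\delta'>0$. Put
\[
\LL_n=\Big\{(x,\chi,y)\in\Z^I\times\Hom(D_n,\Z)\times\Z^I:\sum_ix_i\phi_i=\chi_0,\ \sum_iy_i\phi_i=\chi_n\Big\}.
\]
An element of $\LL_n$ is a \emph{move} of \emph{type} $i$ and \emph{length} $n$ if $x$ is the basis vector $1_i$, all of $\chi_0,\dots,\chi_n$ are regular, and every entry of $y$ is at least $\delta'\chi_n(u)$. We write $i_\omega$, $n_\omega$, $\chi^\omega$, $y^\omega$ for the data of a move $\omega$.

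\begin{prop}\label{moves}
We can choose $(\phi_i)$ and $\delta'$ so that, for every large $N$, there are a finite set $\Omega$ of moves of lengths $N$ and $N+1$, and elements $w(\omega)>0$ of $G$, such that
\begin{enumerate}
\item[(a)] $\sum_{i_\omega=i}w(\omega)=\sum_\omega y^\omega_i\,t^{-n_\omega}w(\omega)$ for $i\in I$;
\item[(b)] $\sum_\omega\sum_{0\le j<n_\omega}\chi^\omega_j(f)\,t^{-j}w(\omega)=f$ for $f\in D$;
\item[(c)] for $n=N,N+1$, the moves of length $n$ in $\Omega$ generate $\LL_n$.
\end{enumerate}
\end{prop}

We first solve a version of this problem with real coefficients, one state at a time.

\begin{lemma}\label{merge}
Suppose that $K>0$. Then there are a finite generating family $(\phi_i)_{i\in I}$ for $D^*$ and elements $a_i>0$ such that $f=\sum_i\phi_i(f)a_i$ for $f\in D$, and such that for each $\tau\in S$ there are linear maps $\chi^i:E\to\R$ and numbers $W_i>0$ with the following properties.
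\begin{enumerate}
\item[(a)] $\chi^i_0=\phi_i$, $\sum_i\tau(a_i)\chi^i=\tau|_E$, and $\sum_i\tau(a_i)W_i=1$.
\item[(b)] Every functional within distance $K$ of some $\chi^i_j$ is regular. For each $j$, $|\chi_j^i|$ is bounded independently of $\tau$.
\item[(c)] As $j\to\infty$ we have $W_i\|\tau t^j\|\to\infty$ and $|\chi^i_j-W_i\tau t^j|=o(W_i\|\tau t^j\|)$, uniformly in $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\eta>0$ small, $\ell_0$ as in Lemma~\ref{chains}, and then $\ell$ large. The letter $c$ denotes constants which are independent of $\eta$, $\ell$, $\tau$, $i$ and $j$. Fix $1<\rho<\rho'<\lambda_-$ with $\rho$ greater than the spectral radius of $t|_{V'}$. By \eqref{growth} there is $k$ with $\|\sigma t^k\|\ge2\rho'^k\|\sigma\|$ on $C$. So if $\eta$ is small, every $2\eta$-chain has $\|\sigma_{j+k}\|\ge\rho'^k\|\sigma_j\|$, and satisfies
\begin{equation}\label{chaingrowth}
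\tfrac12\|\sigma_j\|\le\|\sigma_{j+1}\|\le c\|\sigma_j\|,\qquad\|\sigma_j\|\ge c^{-1}\rho'^j\|\sigma_0\|.
\end{equation}

Apply Lemma~\ref{coords} to $D_\ell$ with a very small $\epsilon$, and restrict the $\psi_k$ to $D$. For each $\phi$ in a basis of $D^*$, add the two functionals $\psi_1|_D\pm\phi$, with the same $\sigma_1$ and with equal small weights taken from $g_1$. Call the resulting functionals, weights and elements of $C$ respectively $\phi_i$, $a_i$ and $\sigma_i$. If $e\ne0$, rescale $\sigma_i$ by a factor $1+O(\epsilon)$ so that $\sigma_i(e)=\phi_i(e)$. Then the $\phi_i$ generate $D^*$, and $f=\sum_i\phi_i(f)a_i$ on $D$. For small $\epsilon$ we have
\begin{equation}\label{start}
|\phi_i-\sigma_i|\le\eta\|\sigma_i\|,\qquad\|\sigma_i\|\ge\eta^{-1},\qquad\Big|\sum_i\tau(a_i)\sigma_it^j-\tau t^j\Big|\le\ell^{-1}
\end{equation}
for all $\tau\in S$ and $0\le j\le\ell$.

Fix $\tau$. We turn $\sigma_i$ into a multiple of $\tau$ in $\ell$ equal instalments. For $1\le k\le\ell$, Lemma~\ref{chains} gives an $\eta$-chain $\sigma^{i,k}$ which equals $\sigma_it^j$ for $j\le k$, and is a fixed multiple of $\tau t^j$ for $j\ge k+\ell_0$. The $\eta$-chain $\Sigma^k=\sum_i\tau(a_i)\sigma^{i,k}$ has $|\Sigma^k_j-\tau t^j|\le\ell^{-1}$ for $j\le k$, and $\Sigma_j^k=\kappa_k\tau t^j$, say, for $j\ge k+\ell_0$. By \eqref{chaingrowth}, all the ratios $\|\Sigma^k_j\|/\|\tau t^j\|$, and so all the $\kappa_k$, lie in an interval $[c_1^{-1},c_1]$ which depends on $\ell_0$ but not on $\ell$ or $\tau$. Put $\gamma_{jk}=1$ for $j<k+\ell_0$ and $\gamma_{jk}=\kappa_k$ otherwise, and define
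\[
\gamma_j=\frac1\ell\sum_{k=1}^\ell\gamma_{jk},\qquad\tilde\sigma^i_j=\frac1{\ell\gamma_j}\sum_{k=1}^\ell\sigma^{i,k}_j,\qquad\Delta_j=\tau t^j-\sum_i\tau(a_i)\tilde\sigma^i_j.
\]
We have $\gamma_j\ge c_1^{-1}$ and $|\gamma_{j+1}-\gamma_j|\le c_1/\ell$. If $e\ne0$, evaluating at $e$ shows that all $\kappa_k$ and $\gamma_j$ equal $1$. For each $j$, fewer than $\ell_0$ values of $k$ satisfy $k<j<k+\ell_0$. Thus for large $\ell$, independent of $\tau$, each $\tilde\sigma^i$ is a $2\eta$-chain starting at $\sigma_i$, and $|\Delta_j|\le\eta\|\tau t^j\|$. For $j\ge\ell+\ell_0$ we have $\Delta_j=0$ and $\tilde\sigma^i_j=W_i\tau t^j$, where $\sum_i\tau(a_i)W_i=1$.

Put $b_l'=t^{d-1}b_l\in D$. The $t^jb_l'$ with $j\ge1$ form a basis for a complement of $E_d$ in $E$. Define $\chi^i=\phi_i$ on $E_d$, and
\[
\chi^i(t^jb_l')=\tilde\sigma^i_j(b'_l)+\frac{\|\tilde\sigma^i_j\|}{\sum_{i'}\tau(a_{i'})\|\tilde\sigma_j^{i'}\|}\,\Delta_j(b_l')\quad\text{for }j\ge1.
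\]
Then (a) holds, and the last term has modulus at most $c\eta\|\tilde\sigma^i_j\|$.

We claim that $|\chi^i_j-\tilde\sigma^i_j|\le c\eta\|\tilde\sigma^i_j\|$. The two functionals agree at $e$. On $V'$ the second vanishes, and the first equals $(\phi_i-\sigma_i)t^j$, whose norm there is at most
\begin{equation}\label{decay}
c\eta\rho^j\|\sigma_i\|\le c\eta(\rho/\rho')^j\|\tilde\sigma^i_j\|.
\end{equation}
It remains to evaluate at $t^kb_l$ for $0\le k<d$. Put $j'=j+k-d+1$. If $j'\ge1$, then $\chi^i_j(t^kb_l)=\chi^i(t^{j'}b'_l)$. Both this and $\tilde\sigma_j^i(t^kb_l)$ are within $c\eta\|\tilde\sigma^i_j\|$ of $\tilde\sigma^i_{j'}(b_l')$, because $0\le j-j'<d$. If $j'\le0$, then $j<d$, and both values are within $c\eta\|\tilde\sigma_j^i\|$ of $\sigma_i(t^{j+k}b_l)$ by \eqref{start}. This proves the claim.

Since $c^{-1}\eta^{-1}\le\|\tilde\sigma^i_j\|\le c^j\|\sigma_i\|$, the claim gives (b) when $\eta$ is small. For $j\ge\ell+\ell_0+d$, the functionals $\chi^i_j$ and $W_i\tau t^j$ agree at $e$ and at each $t^kb_l$ with $k<d$. So (c) follows from \eqref{chaingrowth} and \eqref{decay}.
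\end{proof}

\begin{proof}[Proof of Proposition~\ref{moves}]
Let $K_0\ge1$ be a bound for $|\phi|$ over all $\phi$ which vanish on $V$ and have $|\phi(t^kb_l)|\le q$ for $k<d$. Take $\phi_i$ and $a_i$ from Lemma~\ref{merge} with $K=6K_0$, and put $\delta'=\frac12\min_{\tau,i}\tau(a_i)$. Fix a homomorphism $\iota:D^*\to\Z^I$ which is a right inverse for $y\mapsto\sum y_i\phi_i$.

Let $\LL_n^0$ be the subgroup of $\LL_n$ on which $x=0$. Let $\mathsf B_n$ be the set of $(0,\chi,y)\in\LL^0_n\otimes\R$ with $|\chi_j|\le K_0$ for all $j$ and $\|y\|_\infty\le K_1$. For a suitable $K_1$, independent of $n$, we have $\LL_n^0\otimes\R=\LL^0_n+\mathsf B_n$. Indeed, given $(0,\chi,y)$, we round the values $\chi(t^jb_l)$ for $j\geq d$ to $q\Z$. By \eqref{q} the resulting $\chi'$ is integral on $D_n$. We then take $y'$ to be $\iota(\chi_n')$ plus an integer vector near $y-\iota(\chi_n)$ in the kernel of $y\mapsto\sum y_i\phi_i$.

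Write $a=(a_i)$, and let $\Xi$ be the element $(a,\id,t^na)$ of $\LL_n\otimes G$. For $\tau\in S$ define
\[
v^i=\big(1_i,\ \chi^i|_{D_n},\ W_i\tau(t^na)+\iota(\chi^i_n-W_i\tau t^n)\big)\in\LL_n\otimes\R.
\]
Lemma~\ref{merge}(a) gives $\sum_i\tau(a_i)v^i=\tau(\Xi)$. By parts (b) and (c) of that lemma, if $n$ is large then, for all $\tau$ and $i$,
\begin{equation}\label{slack}
\text{every element of $\LL_n\cap(v^i+6\mathsf B_n)$ is a move.}
\end{equation}
We fix $N$ such that this holds for $n\ge N$. For $n=N,N+1$ the $v^i$ are bounded independently of $\tau$.

Put $\nu=1/(2N+1)$. We need a substitute for $\nu\,\Xi$ with coefficients in $G$. Define a $\Q[t]$-linear map $\theta:E\to G\otimes\Q$ by $\theta(b_l)=qc_l$ and $\theta|_V=qp(t^{-1})$, where $c_l\in G$ and $p\in\Z[x]$. By \eqref{q}, $\theta(D_n)\subset G$. Since $qG$ is dense in $\Aff S$ and $q\Z[\lambda_-^{-1}]$ is dense in $\R$, Lemma~\ref{perron} shows that we can make $\|\theta(f)-2\nu f\|$ as small as we like on generators of $D_{N+1}$. Then $\theta_N=(N+1)\theta-\id$ and $\theta_{N+1}=\id-N\theta$ are both close to $\nu\id$, and
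\begin{equation}\label{bezout}
N\theta_N+(N+1)\theta_{N+1}=\id.
\end{equation}
For $n=N,N+1$, choose $a'\in G^I$ close to $\nu a$. The error $\theta_n|_D-\sum_i\phi_i\otimes a_i'$ is a small element of $D^*\otimes G$, and we add its image under $\iota\otimes\id$ to $a'$. Then $\Xi_n=(a',\theta_n,t^na')$ belongs to $\LL_n\otimes G$, and is as close as we like to $\nu\,\Xi$.

Lemma~\ref{coords} now gives $\Xi_n=\sum_k\psi_k(\Xi_n)\otimes g_k$. Fix $k$, put $\tau=\sigma_k/\|\sigma_k\|$, and write $x$ for the first component of $\psi_k(\Xi_n)\in\LL_n$. The vector $\psi_k(\Xi_n)/(\nu\|\sigma_k\|)$ is as close as we like to $\tau(\Xi)$, uniformly in $k$. So we may assume that all $x_i\ge2$, and that
\[
\Delta:=\Big(\sum_ix_i\Big)^{-1}\Big(\psi_k(\Xi_n)-\sum_ix_iv^i\Big)\quad\text{belongs to }\mathsf B_n.
\]
Thus $\psi_k(\Xi_n)$ is the sum of $x_i$ copies of each $v^i+\Delta$. There are elements of $\LL_n$ with first component $1_i$. Subtracting these and rounding in $\LL_n^0$ as in \S\ref{rounding}, we write $\psi_k(\Xi_n)$ as a sum of elements of the sets $\LL_n\cap(v^i+3\mathsf B_n)$. They are moves by \eqref{slack}, and we give each of them weight $g_k$.

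For $k=1$ we make a modification. Let $\omega_1,\omega_2$ be two of the summands. For each $\varpi$ in a finite generating set for $\LL_n^0$ contained in $3\mathsf B_n$, replacing them by $\omega_1+\varpi$ and $\omega_2-\varpi$ gives another decomposition into moves. We split $g_1$ into parts $>0$, and use one part for each of these decompositions and one for the original.

Collecting terms gives $\Xi_n=\sum_{n_\omega=n}\omega\otimes w(\omega)$ with $w(\omega)>0$. The first and third components of this identity give (a). The second says that $\sum_{n_\omega=n}\chi_j^\omega(f)w(\omega)=t^j\theta_n(f)$, so (b) follows from \eqref{bezout}. Moves of all types occur, and their differences generate $\LL_n^0$, so (c) holds.
\end{proof}

\section{Construction of the local homeomorphism}\label{sec:branch}

A \emph{branching system} $\BB$ has a finite set $P$ of \emph{types} and a finite set $\RR$ of \emph{rules}. Each rule $r$ has a type $p(r)$, a nonempty finite list of types called its \emph{children}, and a \emph{weight} $m(r)>0$ in $G$. We write $v_r(p)$ for the number of children of type $p$, and $m(p)=\sum_{p(r)=p}m(r)$. We require that every type has a rule, and that
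\begin{equation}\label{balance}
\sum_pm(p)=u,\qquad t\,m(p)=\sum_rv_r(p)m(r)\quad\text{for }p\in P.
\end{equation}

A \emph{forest} of height $n$ is grown from a finite set of typed roots at level $0$. Each vertex at a level $j<n$ is given a rule of its type, and the listed children are attached at level $j+1$. The vertices at level $n$ are the \emph{leaves}. For $x\in\Z^\RR$ put $\partial_0x=\sum_rx(r)1_{p(r)}$ and $\partial_1x=\sum_rx(r)v_r$. A \emph{flow} of length $n$ from $\partial_0x_0$ to $\partial_1x_{n-1}$ is a sequence $x_0,\dots,x_{n-1}$ in $\Z^\RR$ with $\partial_1x_j=\partial_0x_{j+1}$. The nonnegative flows are exactly the counts of rules in forests.

Let $\NN$ be the $\Z[s,s^{-1}]$-module with generators $[p]$ for $p\in P$, and relations $[p(r)]=s\sum_pv_r(p)[p]$ for $r\in\RR$. Choose $a$ such that $t^{-a}F$ contains all the weights. For $\xi\in\Hom(t^{-a}F,\Z)$ put $[\xi]=\sum_p\xi(m(p))[p]$. Then \eqref{balance} gives $[\xi]=s[\xi t]$, so the submodule generated by these classes does not depend on $a$. We say that $\BB$ is \emph{admissible} if
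\begin{enumerate}
\item[(A1)] the directed graph on $P$ with an edge from $p(r)$ to each child of $r$ is primitive;
\item[(A2)] for some $k$, every tree of height $k$ has at least two leaves;
\item[(A3)] the classes $[\xi]$ generate $\NN$.
\end{enumerate}
Condition (A3) says, roughly, that the rules conserve no quantity which is not already conserved in $G$.

\begin{lemma}\label{first}
There is an admissible branching system.
\end{lemma}

\begin{proof}
Let $P=\{0,\dots,k\}$ with $k$ large. Choose $a_0,\dots,a_k$ with sum $u$ and very close to $u/(k+1)$, and put $a_{k+1}=0$ and $c_p=ta_p-a_{p+1}$. Then
\begin{equation}\label{ineqs}
a_p>0,\qquad c_p>0,\qquad\textstyle\sum_pc_p-2a_0>0,
\end{equation}
the last element being $tu-u-a_0$. Each type $p\ge1$ gets one rule, with weight $a_p$ and a single child $p-1$. For type $0$ we need rules with $\sum m(r)=a_0$ and $\sum v_r(p)m(r)=c_p$. First take rules with $v_r=(1,\dots,1)$ and $v_r=(1,\dots,1)+1_p$ for $p\in P$. Give them weights so small that the remainders $a_0'$ and $c'_p$ still satisfy \eqref{ineqs}. Now apply Lemma~\ref{coords} with small $\epsilon$. Each vector $(\psi_j(c_p'))_p$ is then a sum of $\psi_j(a_0')$ vectors in $\N^P$, each with entry sum at least $2$. We make each of these a rule of weight $g_j$. Conditions (A1) and (A2) are clear, and the first rules of type $0$ force $\NN=0$.
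\end{proof}

Suppose that $\BB$ is admissible. Replacing $F$ by some $t^{-a}F$, we assume that it contains the weights. We apply \S\ref{sec:moves} to $M=m(\RR)\cup\{u\}$, with $(\phi_i)$ and $\delta'$ as in Proposition~\ref{moves}. A \emph{packet} of type $i$ is a set of vertices which has $\phi_i(m(p))$ members of each type $p$.

\begin{lemma}\label{split}
Suppose that $\omega=(1_i,\chi,y)$ is a move of sufficiently large length $n$. Then there is a forest $\mathsf F_\omega$ of height $n$ with $\chi_j(m(r))$ vertices of rule $r$ at each level $j<n$, and with the following property. Its leaves are partitioned into packets, $y_{i'}$ of each type $i'$, so that each packet lies in a single tree and each tree contains packets of all types.
\end{lemma}

\begin{proof}
We first show that there is $c$ such that, for every $z\in\Z^P$, there is a flow of length $c$ from $z$ to a vector $\xi(m):=(\xi(m(p)))_p$ with $\xi\in\Hom(F,\Z)$. The vector $(\xi(m(r)))_r$ is a flow from $\xi(m)$ to $(\xi t)(m)$, so we may always increase $c$, and it suffices to treat each basis vector $z$ separately. Let $U_k$ be the group of end-points of flows of length $k$ from $0$. These subgroups of $\Z^P$ increase, so they are constant from some $k_0$ on. By (A3), the class of $z$ is $s^c[\xi]$ for some $c$ and $\xi$. Thus
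\[
z-s^c\xi(m)=\sum_js^j(\partial_0x_j-s\partial_1x_j)\quad\text{in }\Z[s,s^{-1}]^P
\]
for a finitely supported family $(x_j)_{j\in\Z}$. Increasing $c$, we may assume that $c>k_0$ and that $x_j=0$ for $j\ge c$. Take any flow $x'$ of length $c$ from $z$, and extend it by zero to $j<0$. Then $x-x'$ is a flow from $0$, starting perhaps at a negative time. Its end-point at time $c$ lies in $U_{k_0}=U_c$. Adding a suitable flow of length $c$ from $0$ to $x'$ gives the required flow.

Let $\LL$ be the group of pairs consisting of a flow of length $c$ and a vector $y'\in\Z^I$, such that the flow ends at $\sum_{i'}y'_{i'}\phi_{i'}(m)$. Since the $\phi_{i'}$ generate $D^*$, we have shown that the initial-point map $\partial:\LL\to\Z^P$ is onto. Fix a homomorphism $\jmath$ with $\partial\jmath=\id$.

Put $x_j(r)=\chi_j(m(r))$ and $z_j(p)=\chi_j(m(p))$, and write $|z|$ for the sum of the entries of $z$. Then $(x_j)$ is a flow, $|z_j|$ is nondecreasing, and $x_j(r)\ge\delta|z_j|$. We grow the forest to level $n'=n-c$ by sharing the rules fairly among the trees. If tree number $b$ has $z_j^b(p)$ vertices of type $p$ at level $j$, we give rule $r$ of type $p$ to $z^b_j(p)x_j(r)/z_j(p)$ of them, rounded as in \S\ref{rounding} to preserve the totals. The ratios $f_j(p)=z_j^b(p)/z_j(p)$ then satisfy
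\[
f_{j+1}=Q_jf_j+O(|z_j|^{-1}),\qquad Q_j(p',p)=\frac1{z_{j+1}(p')}\sum_{p(r)=p}v_r(p')x_j(r).
\]
Here and below the estimates are uniform in $\omega$ and $b$. The matrices $Q_j$ are stochastic, and their entries on the edges of the graph in (A1) are bounded below. So there are $k$ and $\kappa>0$ such that all products of $k$ consecutive $Q_j$ have entries at least $\kappa$. Since $\max f_j\ge|z_j^b|/|z_j|$, the numbers $\varrho_j=\min f_j/\max f_j$ satisfy
\[
\varrho_{j+k}\ge\kappa+(1-\kappa)\varrho_j-O(|z_j^b|^{-1}).
\]
By (A2), $|z^b_j|\to\infty$ uniformly, and hence $\varrho_j\to1$. With $W_b=|z^b_{n'}|/|z_{n'}|$, we deduce that $z^b_{n'}=W_bz_{n'}+o(|z^b_{n'}|)$ as $n\to\infty$.

The element $\zeta=(x_{n'},\dots,x_{n-1};y)$ of $\LL$ has all entries at least $\min(\delta,\delta')|z_{n'}|$. By rounding, write $\zeta=\sum_b\zeta^b$ with $\zeta^b\in\LL$ and $\zeta^b=W_b\zeta+O(1)$. The elements $\zeta^b+\jmath(z^b_{n'}-\partial\zeta^b)$ also have sum $\zeta$. They start at $z_{n'}^b$ and equal $W_b\zeta+o(|z^b_{n'}|)$, so for large $n$ all their entries are positive. We use them to complete the trees and to divide their leaves into packets.
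\end{proof}

We say that $\BB'$ \emph{refines} $\BB$ if there is a map $\pi:P'\to\RR$ such that $m(r)=\sum_{\pi(p')=r}m'(p')$, and such that $p\circ\pi$ carries the list of children of each rule of type $p'$ to that of $\pi(p')$. Then each tree for $\BB'$ is also a tree for $\BB$.

\begin{prop}\label{step}
Suppose that $\BB$ is admissible. For every large $N$, there is an admissible $\BB'$ refining $\BB$ with the following property. If $f\in\Z^P$ and $\sum_pf(p)m(p)=0$, then $f$ has sum zero over the leaves of every tree for $\BB'$ of height $2N+1$.
\end{prop}

\begin{proof}
Take $\Omega$ and $w$ from Proposition~\ref{moves}, and the forests $\mathsf F_\omega$ from Lemma~\ref{split}. Fix a packet $\Pi_i$ of each type $i$. Identify with it, preserving types of vertices, every leaf packet of type $i$ and the set of roots of every $\mathsf F_\omega$ with $i_\omega=i$. A \emph{plan} for a root $x$ of $\mathsf F_\omega$ is a function $\kappa$ which assigns to each leaf packet $\Pi$ in the tree of $x$ a move $\kappa(\Pi)\in\Omega$ of the same type as $\Pi$.

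Apply refinement to the identities in Proposition~\ref{moves}(a). For each leaf packet $\Pi$ of $\mathsf F_\omega$ and each move $\omega'$ of the same type, we get $w(\omega,\Pi,\omega')>0$ such that
\begin{equation}\label{couple}
\sum_{\omega'}w(\omega,\Pi,\omega')=w(\omega),\qquad\sum_{\omega,\Pi}t^{-n_\omega}w(\omega,\Pi,\omega')=w(\omega').
\end{equation}
Repeated refinement of the first identities gives $w(\omega,x,\kappa)>0$ such that, for each $\Pi$ in the tree of $x$, the sum over the plans with $\kappa(\Pi)=\omega'$ is $w(\omega,\Pi,\omega')$.

The system $\BB'$ has \emph{root types} $(\omega,x)$, and \emph{inner types} $(\omega,x,\kappa,v)$, where $v$ is a vertex in the tree of $x$ at a level $j$ with $0<j<n_\omega$. A root type has one rule for each plan $\kappa$, with weight $w(\omega,x,\kappa)$. An inner type has one rule, with weight $t^{-j}w(\omega,x,\kappa)$. In both cases the children are those of the vertex in $\mathsf F_\omega$. A child $v'$ which is not a leaf has type $(\omega,x,\kappa,v')$, and a leaf in position $x'$ of a packet $\Pi$ has type $(\kappa(\Pi),x')$. The map $\pi$ records the rule of the vertex in $\mathsf F_\omega$. The second equation in \eqref{balance} is immediate for inner types, and is \eqref{couple} for root types. Proposition~\ref{moves}(b), applied to $m(r)$, shows that $\BB'$ refines $\BB$, and hence that its weights have sum $u$.

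In a tree for $\BB'$, the descendants of the root are of root type after at most $N$ steps. After at most $N+1$ further steps, the descendants of each of these form complete sets of roots of forests $\mathsf F_\omega$. From then on, every level is a disjoint union of complete levels of such forests. The sum of $f$ over level $j$ of $\mathsf F_\omega$ is $\chi^\omega_j(\sum_pf(p)m(p))$, so $\BB'$ has the stated property.

Condition (A2) is inherited from $\BB$. Each tree of $\mathsf F_\omega$ contains packets of all types, so there is a path of length $n_\omega$ from $(\omega,x)$ to every root type. Every inner type lies on such a path, and both lengths $N$ and $N+1$ occur. This gives (A1).

For (A3), put $\langle\omega\rangle=\sum_x[\omega,x]\in\NN'$. For each plan $\kappa$ we have
\begin{equation}\label{rootrel}
[\omega,x]=s^{n_\omega}\sum_\Pi\langle\kappa(\Pi)\rangle,
\end{equation}
where $\Pi$ runs through the leaf packets in the tree of $x$. Changing $\kappa$ at one packet shows that $\langle\omega\rangle$ depends only on $i=i_\omega$; call it $\langle i\rangle$. These elements generate $\NN'$. Summing \eqref{rootrel} over the roots and using Proposition~\ref{moves}(c) gives
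\[
\sum_ix_i\langle i\rangle=s^n\sum_iy_i\langle i\rangle\quad\text{for all $(x,\chi,y)\in\LL_n$ and $n=N,N+1$.}
\]
The triples $(0,0,y)$ show that there is a homomorphism $\phi\mapsto\langle\phi\rangle$ on $D^*$ with $\langle\phi_i\rangle=\langle i\rangle$. Then $\langle\chi_0\rangle=s^n\langle\chi_n\rangle$ for all $\chi\in\Hom(D_n,\Z)$ and $n=N,N+1$. Given $\chi\in\Hom(D_1,\Z)$, extend it to $D_{N+1}$, and apply this to $\chi$ with $n=N+1$ and to $\chi t$ with $n=N$. We find that $\langle\chi_0\rangle=s\langle\chi_1\rangle$.

Take $a\geq0$ such that $t^{-a}F$ contains the weights of $\BB'$, and let $\xi\in\Hom(t^{-a}F,\Z)$. For fixed $\omega,x,\kappa$, the classes of the types at level $j$ have sum $s^{-j}[\omega,x]$. So by Proposition~\ref{moves}(b),
\[
[\xi]=\sum_\omega\sum_{j<n_\omega}\xi(t^{-j}w(\omega))\,s^{-j}\langle\chi_0^\omega\rangle=\sum_\omega\sum_{j<n_\omega}\xi(t^{-j}w(\omega))\langle\chi_j^\omega\rangle=\langle\xi|_D\rangle.
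\]
By Lemma~\ref{lattice}, $\phi_i$ extends to some $\xi_0:F\to\Z$, and then $[\xi_0t^a]=s^{-a}\langle i\rangle$. Thus (A3) holds.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
List the elements $g>0$ as $g_1,g_2,\dots$. We construct admissible systems $\BB_n$, starting with Lemma~\ref{first}. Given $\BB_n$, use \eqref{growth} to choose $k$ with $t^{-k}g_n<u$. By refinement, we can replace each rule by two copies, sharing its weight so that the first copies have total weight $t^{-k}g_n$. This does not affect the properties of $\BB_n$. Then we get $\BB_{n+1}$ from Proposition~\ref{step}, with $N\ge n$.

Let $Y=\varprojlim P_n$. A point $y$ determines a rule in each $\BB_n$, and the lists of children of these rules are compatible. So $y$ has children $c_1(y),\dots,c_{d(y)}(y)$ in $Y$, where $d\ge1$ is locally constant and the $c_a$ are continuous. Since the weights are nonzero, every rule is the rule of some point, and every type is a child in some rule. By compactness every point of $Y$ is a child. Put
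\[
Z=\{(y_j,a_j)_{j\ge0}:y_j\in Y,\ 1\le a_j\le d(y_{j+1}),\ y_j=c_{a_j}(y_{j+1})\},
\]
and let $h$ be the shift. It maps $\{a_0=a\}$ homeomorphically onto $\{d(y_0)\ge a\}$, so it is a surjective local homeomorphism. The coordinate $y_0$ maps $Z$ onto $Y$, and embeds $C(Y,\Z)$ in $C(Z,\Z)$, with $Lf(y)=\sum_af(c_a(y))$. Each $f\in C(Z,\Z)$ depends only on $(a_0,\dots,a_{k-1},y_k)$ for some $k$, and then $L^kf\in C(Y,\Z)$. Thus $G_h=\varinjlim(C(Y,\Z),L)$.

The weights define a positive homomorphism $m:C(Y,\Z)\to G$, and \eqref{balance} says that $m(1)=u$ and $mL=tm$. So $m$ induces a positive equivariant map $G_h\to G$. It is injective because, by Proposition~\ref{step}, each $f\in\ker m$ is killed by a power of $L$. Each $g_n$ is the image of a positive element. Hence this map is an isomorphism of triples. Since $G$ is simple, $h$ is exact. Since $tu\ne u$, the space $Z$ is not a point, and exactness implies that it has no isolated points. So it is a Cantor set.

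Finally, consider one application of Proposition~\ref{step}. For $n=N,N+1$ and $0\le j<n$, let $U_{n,j}$ be the set of points whose type is at level $j$ in a forest of height $n$. These clopen sets partition $Z$, and
\begin{equation}\label{towers}
\begin{gathered}
h^{-1}(U_{n,j})=U_{n,j+1}\quad\text{for }j<n-1,\\
h^{-1}(U_{N,N-1}\cup U_{N+1,N})=U_{N,0}\cup U_{N+1,0}.
\end{gathered}
\end{equation}
So every period is at least $N$. Since $N$ is arbitrarily large, there are no periodic points.
\end{proof}

\section{A characterisation of the gauge actions}\label{sec:actions}

Suppose that $\gamma$ is an action of $\T$ on a separable unital $C^*$-algebra $A$, and put $B=A\rtimes_\gamma\T$. Label the minimal projections $p_k$ of $C^*(\T)\subset B$ so that $p_0$ belongs to the trivial character, and $ap_k=p_{k+1}a$ whenever $\gamma_z(a)=za$ for all $z$. The dual automorphism $\alpha$ is given by $\alpha(ap_k)=ap_{k+1}$. We put
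\[
K(A,\gamma)=(K_0(B),[p_0],\alpha_*).
\]
For the gauge action on $\OO_h$, the corner $p_0Bp_0$ is full and is the AF core, whose dimension group is $G_h$ (see \cite{Re,Sh}). If $h$ is injective on a clopen set $U$, there is a partial isometry $T_U\in\OO_h$ of degree one with range projection $1_U$, initial projection $1_{h(U)}$, and $T_Uf=(f\circ h)T_U$ for $f\in C(Z)$. Hence $[1_Up_1]=[1_{h(U)}p_0]$, and $K(\OO_h,\gamma)=(G_h,u,t)$.

We use the \emph{Rohlin property} in the form given in \cite[\S1]{BK}. For each $k\geq 1$, projection $p\in B$, finite subset of $B$ and $\epsilon>0$, it asks for mutually orthogonal projections in $B$, arranged in two towers of heights $k$ and $k+1$, whose sum dominates $p$ and which commute with the finite set to within $\epsilon$. After multiplication by $\alpha(p)$, and to within $\epsilon$, the automorphism must take each projection to the next in its tower, and the sum of the last two to the sum of the first two.

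We need two known results. If automorphisms $\alpha,\alpha'$ of an AF algebra have the Rohlin property and $\alpha_*=\alpha'_*$, then $\alpha=\Ad U\circ\Theta\alpha'\Theta^{-1}$ for a unitary multiplier $U$ and an automorphism $\Theta$ with $\Theta_*=\id$ (see \cite[Theorem~4.1]{EK}, and \cite[\S1]{BK} for this form of the property). If $B$ is a simple stable AF algebra whose cone of densely defined lower semicontinuous traces is finite-dimensional, and a power of $\alpha$ scales every extreme trace by a factor greater than $1$, then $\alpha$ has the Rohlin property \cite[Theorem~1.2 and Remark~1.3]{BK}.

\begin{thm}\label{actions}
Suppose that $\gamma$ is an action of $\T$ on a separable unital $C^*$-algebra $A$, and that $A\rtimes_\gamma\T$ is a simple AF algebra. Suppose that its cone of traces is finite-dimensional, or that the dual automorphism has the Rohlin property. Then $(A,\gamma)$ is conjugate to the gauge action of an exact local homeomorphism $h$ of the Cantor set if and only if $K(A,\gamma)$ is a dimension triple satisfying \textup{(C1)--(C3)}. In that case $h$ can be chosen to have no periodic points.
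\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{main}. Conversely, let $h$ be the map constructed there from $K(A,\gamma)$, and let $(B_h,\alpha_h)$ be the dual of its gauge action. Since $[p_0+\dots+p_n]\ge nu$, the scales of $B$ and $B_h$ are their whole positive cones, and both algebras are stable. Since $tu>u$, the automorphism $\alpha$ has the Rohlin property under either hypothesis.

Define homomorphisms $\Phi_n:C(Z)\to B_h$ by $\Phi_n(f)=\sum_{|j|\le n}(f\circ h^{n+j})p_j$. For $|j|<n$, the element $\Phi_n(f)$ commutes with $C(Z)p_j$ and with each $T_Up_j$, and
\[
\alpha_h(\Phi_n(f\circ h))p_j=\Phi_n(f)p_j.
\]
So the $\Phi_n$ are asymptotically central, and $(\Phi_n(1))$ is an approximate identity. Given $k$, take towers as in \eqref{towers} with $N\ge k^2$, and cut them into blocks of heights $k$ and $k+1$. Merging blocks of equal height gives \eqref{towers} with $k$ in place of $N$. Apply $\Phi_n$ for large $n$, reverse the order of the levels, and conjugate by a unitary close to $1$ so that the sum dominates the given projection. This shows that $\alpha_h$ has the Rohlin property.

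The theorems of Elliott and of Evans and Kishimoto now give an isomorphism $\Theta:B\to B_h$ with $\Theta\alpha\Theta^{-1}=\Ad U\circ\alpha_h$ and $[\Theta(p_0)]=[p_0]$. After an inner perturbation we have $\Theta(p_0)=p_0$. Then $\Theta$ extends to an isomorphism of the crossed products by $\Z$ which intertwines the dual circle actions. By Takai duality, the corners cut out by $p_0$ are $(A,\gamma)$ and $\OO_h$ with its gauge action.
\end{proof}

\section{Examples}

\begin{cor}\label{matrices}
Suppose that $A\in M_r(\Z)$ has an algebraically simple eigenvalue $\lambda>1$ which exceeds the moduli of the others. Give $G=\varinjlim(\Z^r,A)$ the strict order defined by a real left eigenvector for $\lambda$, let $t$ be induced by $A$, and take any $u>0$. Then $(G,u,t)$ is the triple of an exact local homeomorphism of the Cantor set.
\end{cor}

\begin{proof}
The eigenvector maps $G$ onto a dense subgroup of $\R$, so $G$ is a simple dimension group with one state. Conditions (C1) and (C2) are immediate. In (C3), take $H_0$ to be the intersection of $H$ with the image of $\Z^r$.
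\end{proof}

For instance, $\operatorname{diag}(3,-2,-2)$ has negative trace, so no finite graph has this invariant. When $A$ is the vertex matrix of a primitive finite graph $E$ other than a single loop, Theorem~\ref{actions} shows that the gauge action on $C^*(E)$ also comes from a map without periodic points. The groupoid of that map is principal, so the gauge action fixes pointwise a $C^*$-diagonal with Cantor spectrum.

\begin{example}\label{numbers}
For $\lambda>1$, let $G=\Z[\lambda,\lambda^{-1}]\subset\R$, $u=1$ and $t=\lambda$. The corresponding trace-scaling automorphisms were considered in \cite{EK}. If $\lambda$ is transcendental, then (C2) and (C3) are vacuous. If $\lambda$ is algebraic, then (C3) says that it is an algebraic integer, and (C2) says that its other conjugates have smaller modulus. So this triple is realised if and only if $\lambda$ is transcendental or a Perron number.

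The values $\lambda=\sqrt2$ and $\lambda=3/2$ violate only (C2) and only (C3), respectively. The direct sum of the groups for two distinct transcendental numbers, with the strict order from $\R^2$, violates only (C1). Thus the three conditions are independent.
\end{example}

If we are free to choose the infinitesimals, then (C1) is the only one of the three conditions which remains visible on the traces.

\begin{cor}
Suppose that $\Delta$ is a metrisable Choquet simplex and $T$ is a linear order automorphism of $\Aff\Delta$, such that $T1-1$ is strictly positive and the eigenvalues of the eigenstates form an interval. Suppose that $A$ is a unital UCT Kirchberg algebra with $K_1(A)$ free. Then there is an exact local homeomorphism $h$ of the Cantor set such that $\OO_h\cong A$, the core has trace simplex $\Delta$, and $t$ induces $T$.
\end{cor}

\begin{proof}
We use a strict ordering, as in \cite{BEH,EST}. Put $R=\Z[t,t^{-1}]$ and $R'=R[(1-t)^{-1}]$. Since $\|T^{-1}\|<1$, the space $\Aff\Delta$ is an $R'$-module. Choose a countable free $R'$-module $G_1$ and a module map to $\Aff\Delta$ which has dense range and takes some $u_1$ to $1$. Write $K_0(A)=J/J_0$ with $J$ countable and free abelian, let $b\in J$ represent $[1_A]$, and put
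\[
G=G_1\oplus\big(R\otimes J+R'\otimes J_0\big)\oplus\big((R'/R)\otimes K_1(A)\big),\qquad u=(u_1,1\otimes b,0),
\]
where the middle sum is taken in $R'\otimes J$. With the strict order defined by $G\to G_1\to\Aff\Delta$, this is a dimension triple with state space $\Delta$ \cite{EHS}. The first two summands are torsion-free $R$-modules. The third is a free abelian group on which $t$ is locally unipotent. So (C1)--(C3) hold, and Theorem~\ref{main} gives $h$.

The map $1-t$ is bijective on $G_1$ and on $R'\otimes J_0$, and the quotient of the middle summand by the latter is $R\otimes K_0(A)$. On the third summand it is onto with kernel $K_1(A)$. So the Pimsner-Voiculescu sequence shows that $\OO_h$ and $A$ have the same $K$-theory and class of the unit. The algebra $\OO_h$ is simple, nuclear and in the UCT class, and it is purely infinite by \cite{CT}. The Kirchberg-Phillips theorem gives $\OO_h\cong A$.
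\end{proof}

\begin{remark}
An inequality $t^nu\le ku$ in $G_h$ means that $L^{j+n}1\le kL^j1$ for large $j$, and similarly for the reverse inequality. With \eqref{growth}, this shows that Thomsen's bounds are $\beta_l=\ln\lambda_-$ and $\beta_c=\ln\lambda_+$. So for an exact map of the Cantor set there is a KMS$_\beta$ state for every $\beta\in[\beta_l,\beta_c]$, in contrast with the dumbbell graphs of \cite[\S8]{AaHR}. Taking $T$ to be multiplication by $e^\beta$ on $C([a,b],\R)$ shows that every compact interval in $(0,\infty)$ occurs. We have not determined the range of the invariant for maps which are not exact.
\end{remark}

\end{document}
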